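\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\wG}{\widetilde G}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{lemA}{Lemma}
\renewcommand{\thelemA}{\Alph{lemA}}
\newtheorem{propoA}[lemA]{Proposition}
\theoremstyle{remark}
\newtheorem{rmq}[Th]{Remark}

\title[Integral representations of $R$-transforms]{Integral representations of $R$-transforms, application to moments and tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54, 60E10; secondary 60E07}
\keywords{$R$-transform, moments, tails, free infinitely divisible distributions}

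\begin{document}

\begin{abstract}
We prove that, for every real $p>0$, the positive part of a probability measure on the line has a moment of order $p$ if and only if an explicit integral of its $R$-transform along the imaginary axis stays bounded. Nothing is assumed about the support or the opposite tail. We also characterize all absolute moments by Taylor remainders, determine which measures have a real Taylor expansion with an odd number of terms, and recover the tail function itself. The main tool is a L\'evy--Khintchine formula valid for every $R$-transform, in which the L\'evy measure is a small displacement of the given measure into the complex plane. We apply it to show that right tails add under free convolution, and to compare a free infinitely divisible distribution with its L\'evy measure at the optimal scale.
\end{abstract}

\maketitle

\section*{Introduction}

The size of a probability measure at infinity can be read from its Fourier transform near the origin. Derivatives of even order correspond to moments. Derivatives of odd order correspond to principal values of moments, together with a tail condition (\cite{Zyg}, \cite{Pit}). The remaining absolute moments correspond to integrable remainders (\cite{vB}), and there are formulas for the moments of the positive part (\cite{Pin}). For the free convolution $\boxplus$, the role of the logarithm of the Fourier transform is played by the $R$-transform (\cite{BV}). It is defined by a functional inversion, and only a part of this dictionary has been available for it.

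The basic result is due to Benaych-Georges \cite[Theorem 1.3]{BG}. A moment of integer order $p$ gives a Taylor expansion of the $R$-transform with $p$ terms. Conversely, such an expansion with real coefficients gives the moment, provided that $p$ is even or that the support is bounded on one side. Hazra and Maulik \cite{HM}, extending an estimate of Bercovici and Pata \cite[Proposition 2.5]{BP}, then related the remainder to the tail, for measures on $[0,\infty)$ whose tail is regularly varying.

In this paper we remove the restrictions on the order, the support and the regularity of the tail. Theorem \ref{main} gives, for every probability measure and every real $p>0$, a necessary and sufficient condition for the finiteness of each of the two one-sided moments of order $p$, and another one for the absolute moment. It also says exactly what a Taylor expansion means when $p$ is odd. Theorem \ref{tail} recovers the right tail of an arbitrary measure, however heavy or light, up to factors $1+o(1)$ in its size and in its argument.

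The reason behind these results is Theorem \ref{rep}. If $X$ has distribution $\mu$, there is a complex random variable $Y$, with $Y/X\to1$ as $|X|\to\infty$, such that
$$R_\mu(w)=\E\,\frac{Y}{1-wY}+\text{a function analytic at }0.$$
Thus every $R$-transform looks like that of a compound free Poisson distribution, with jumps close to the real line. The proof uses a non-holomorphic extension and the Cauchy--Pompeiu formula, a device familiar from the theory of pseudoanalytic extensions (\cite{Dyn}). Push-forwards of planar measures by maps built from their Cauchy transforms also occur, for another purpose, in the study of Brown measures (\cite{Zho}).

We apply this to the tails of free convolutions and of $\boxplus$-infinitely divisible distributions. Regularly varying tails were treated in \cite{HM} and \cite{CCH}. Recently Kitagawa \cite{Kit}, using operator inequalities, proved that a $\boxplus$-infinitely divisible distribution and its L\'evy measure integrate the same functions $g(|t|)$, for a class of weights $g$ containing all powers. This already removes the extra hypothesis from \cite[Proposition 2.3]{BG}. Kitagawa also compares the tails of $|t|$ under these two measures, and under a measure and its free convolution powers, and considers consistently varying tails. Our comparison treats each side separately and covers arbitrary free convolutions. When the tails are $o(x^{-q})$, $0\le q\le2$, it locates them within $o(x^{1-q/2})$, and this is optimal.

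Section \ref{s1} contains the definitions and the three theorems, and Section \ref{s2} the applications. Two statements about integrals along the imaginary axis are proved in the appendix.

\section{Expansions and integrals of the $R$-transform}\label{s1}

For $\alpha,\beta>0$, let
$$\Delta_{\alpha,\beta}=\{z=x+iy\,;\ |x|<-\alpha y,\ |z|<\beta\}.$$
Let $\mu$ be a probability measure on $\R$ and $G_\mu(z)=\int(z-t)^{-1}\ud\mu(t)$. By \cite[Proposition 5.4 and Corollary 5.5]{BV}, for each $\alpha$ and all small $\beta$, the map $z\mapsto G_\mu(1/z)$ is injective on $\Delta_{\alpha,\beta}$, with an image containing $\Delta_{\alpha/2,\beta/2}$. If $L_\mu$ denotes its inverse, the {\it $R$-transform} is
$$R_\mu(w)=1/L_\mu(w)-1/w.$$
We extend it by $R_\mu(\bar w)=\overline{R_\mu(w)}$. One has $R_{\mu_1\boxplus\mu_2}=R_{\mu_1}+R_{\mu_2}$, and the image of $\mu$ under $t\mapsto -t$ has $R$-transform $-R_\mu(-w)$.

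A {\it real expansion of order $n$} is an expansion $\sum_{j\le n}a_jw^j+o(w^n)$, with real $a_j$, which holds as $w\to0$ in each of the cones $\{|x|<-\alpha y\}$. Besides the theorem of \cite{BG} quoted in the introduction, we use the following fact, which is established in its proof. For every $\mu$ and every integer $p\ge1$,
\begin{equation}\label{RG}
\begin{gathered}
R_\mu\text{ has a real expansion of order }p-1\\
\iff\ G_\mu(1/z)\text{ has a real expansion of order }p+1.
\end{gathered}
\end{equation}

Fix any $\delta>0$ such that $R_\mu$ is defined on the segment $(0,-i\delta]$, and put
$$\langle R_\mu,f\rangle=\frac1\pi\int_0^\delta\Re\big[R_\mu(-iy)f(-iy)\big]\,\ud y.$$
This integral converges absolutely for all the functions $f$ used below (Lemma \ref{contour}). Powers and logarithms are principal ones. The letters $c,C$ denote positive constants which may change from line to line.

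\begin{Th}\label{main}
Let $\mu$ be any probability measure on $\R$, and let $p>0$ be real.

(a) As $\eps\downarrow0$,
$$I_p(\eps):=\frac1\pi\int_0^\delta\Re\frac{R_\mu(-iy)}{(\eps-iy)^p}\,\ud y=(1+o(1))\int_0^\infty\Big(\frac{t}{1+\eps t}\Big)^p\ud\mu(t)+O(1).$$
In particular, $\int_0^\infty t^p\,\ud\mu(t)$ is finite if and only if $I_p(\eps)$ stays bounded. Otherwise $I_p(\eps)\to+\infty$.

(b) If $p$ is not an even integer, $\int|t|^p\,\ud\mu(t)$ is finite if and only if there is a real polynomial $P$ such that
$$\int_0^\delta\big|\Im(R_\mu-P)(-iy)\big|\,\frac{\ud y}{y^p}<\infty.$$
If $p$ is an even integer, the same holds with the condition $\Im(R_\mu-P)(-iy)=O(y^{p-1})$.

(c) If $p$ is an odd integer, $R_\mu$ has a real expansion of order $p-1$ if and only if, as $x\to\infty$,
$$x^p\mu(\{|t|>x\})\to0\qquad\text{and}\qquad\int_{[-x,x]}t^p\,\ud\mu(t)\ \text{ has a finite limit.}$$
\end{Th}

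\begin{rmq}
The criterion for the negative part is (a) applied to $-R_\mu(-w)$. Part (c) is the free analogue of the theorem of Zygmund and Pitman. It shows that the support hypothesis of \cite{BG} can be weakened to the finiteness of one of the two one-sided moments of order $p$. It also shows that some hypothesis is needed. Indeed, the symmetric density $c\,|t|^{-p-1}(\log|t|)^{-1}1_{|t|>2}$ satisfies both conditions of (c) and has no absolute moment of order $p$.
\end{rmq}

We now turn to the tail itself. For a finite positive measure $\nu$, write
$$\bar\nu(t)=\nu([t,\infty))\ \text{ if }t>0,\qquad\bar\nu(t)=\nu((-\infty,t])\ \text{ if }t<0.$$
For $q\in[0,2]$, consider the condition
\begin{equation}\tag{$T_q$}
x^q\,\nu(\{|t|\ge x\})\to0\quad\text{as }x\to\infty.
\end{equation}
A probability measure is {\it $q$-admissible} if it satisfies $(T_q)$ and, when $q=2$, has mean zero. Every probability measure is $0$-admissible.

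For nonnegative functions $f,g$ with $g$ nonincreasing, we write $f\approx_q g$ if, for every $\eps\in(0,1)$ and all large $x$,
$$(1-\eps)\,g\big(x+\eps x^{1-q/2}\big)\le f(x)\le(1+\eps)\,g\big(x-\eps x^{1-q/2}\big).$$
Among nonincreasing functions this is an equivalence relation, compatible with sums. Moreover, $f\approx_qg_1$ and $f\approx_qg_2$ imply $g_1\approx_qg_2$.

Let $\Phi$ be the standard Gaussian distribution function, extended to an entire function. For $x\ge1$ and $0<v\le1$, put
\begin{equation}\label{defT}
s=(x^q/v)^{1/4},\qquad f_{x,v}(w)=\Phi(-s\log(xw)),\qquad T_v(x)=\langle R_\mu,f_{x,v}\rangle,
\end{equation}
$$\tau_q(x)=\sup\{v\in(0,1]\,;\ T_v(x)\ge v\}\qquad(\sup\emptyset=0).$$
The number $T_v(x)$ is linear in $R_\mu$. It estimates the mass to the right of $x$, with a resolution that improves as $v$ decreases. The definition of $\tau_q$ stops this refinement when the estimate catches up with $v$.

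\begin{Th}\label{tail}
If $\mu$ is $q$-admissible, then $\tau_q\approx_q\bar\mu$. In particular, for every probability measure $\mu$, every $\eps\in(0,1)$ and all large $x$,
$$(1-\eps)\,\mu\big([(1+\eps)x,\infty)\big)\le\tau_0(x)\le(1+\eps)\,\mu\big([(1-\eps)x,\infty)\big).$$
\end{Th}

The proofs use the appendix and the representation that we give now. Let $\nu$ be a finite positive measure satisfying $(T_q)$. We say that an $R$-transform $R$ is {\it $q$-represented by $\nu$} if, for $w=-iy$ with $y>0$ small,
\begin{equation}\label{eqrep}
R(w)=A(w)+\int_{\R\times\C}\frac{te^\eta}{1-wte^\eta}\,\ud\rho(t,\eta),
\end{equation}
where $A$ and $\rho$ are as follows. The function $A$ is analytic near $0$ and real on the real axis. The measure $\rho$ is positive, has first marginal $\nu$, and is invariant under $\eta\mapsto\bar\eta$. Finally, $\rho$-almost everywhere,
\begin{equation}\label{eta}
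|\eta|\le1/2,\qquad\text{and}\qquad|\eta|\le|t|^{-q/6}\,\bar\nu(t)^{1/3}\ \text{ if }|t|\ge1.
\end{equation}

\begin{Th}\label{rep}
Let $\mu$ be $q$-admissible. There is an increasing homeomorphism $H$ of $\R$, with $H(0)=0$ and $H(t)=t+o(|t|^{1-q/2})$ as $|t|\to\infty$, such that $R_\mu$ is $q$-represented by the image of $\mu$ under $H$.
\end{Th}

\begin{proof}
We write $\db=\frac12(\partial_x+i\partial_y)$, $D$ for the real differential, and $\ud^2z$ for the area measure.

{\it Step 1: spreading $\mu$ into the plane.} Fix a smooth nondecreasing function $\chi$, equal to $0$ on $[0,1/4]$ and to $1$ on $[1,\infty)$. Put
$$r(t)=\tfrac1{10}|t|^{1-q/6}\,\bar\mu(t)^{1/3}\ \text{ if }|t|>1,\qquad r(t)=0\ \text{ if }|t|\le1.$$
Then $r(t)\le|t|/10$, and $r(t)>0$ for $\mu$-almost every $t$ with $|t|>1$. Let $X$ have law $\mu$. Let $U$ be independent of $X$, with density $\pi^{-1}\chi'(|u|^2)$ on the unit disc, and let $Z=X+r(X)U$. Define
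$$k_t(z)=\frac{\chi(|z-t|^2/r(t)^2)}{z-t},\qquad\wG(z)=\int k_t(z)\,\ud\mu(t)\qquad(|z|>2),$$
with $k_t(z)=1/(z-t)$ when $r(t)=0$. If $r(t)>0$, then $|k_t|\le C/r(t)$ and $|Dk_t|\le C/r(t)^2$, and $\pi^{-1}\db k_t$ is the density of $t+r(t)U$.

We have $\mu(\{t>0\,;\ \bar\mu(t)\le v\})\le v$, and likewise on the negative axis. Hence, for $0<a<1$ and $x>0$,
\begin{equation}\label{quant}
\int_{|t|>x}\bar\mu(t)^{-a}\,\ud\mu(t)\le\frac2{1-a}\,\mu(\{|t|>x\})^{1-a}.
\end{equation}
Taking $a=2/3$, we may differentiate under the integral sign. So $\wG$ is $C^1$, and $\pi^{-1}\db\wG$ is the density of $Z$ on $\{|z|>2\}$. Also $\wG(\bar z)=\overline{\wG(z)}$, and $\wG(z)=G_\mu(z)$ if $|\Im z|>|z|/9$.

{\it Step 2: behaviour at infinity.} We claim that, as $|z|\to\infty$ in any manner,
\begin{equation}\label{asym}
\wG(z)=z^{-1}\big(1+o(|z|^{-q/2})\big),\qquad D\big(\wG(z)-z^{-1}\big)=o(|z|^{-2}).
\end{equation}
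Let $m=\mu(\{|t|>|z|/2\})=o(|z|^{-q})$. By \eqref{quant}, the set $\{|t|>|z|/2\}$ contributes
$$O(|z|^{-1+q/6}m^{2/3})=o(|z|^{-1-q/2})\ \text{ to }\wG,\qquad O(|z|^{-2+q/3}m^{1/3})=o(|z|^{-2})\ \text{ to }D\wG.$$
If $|t|\le|z|/2$, then $k_t$ equals $1/(\cdot-t)$ near $z$. Dominated convergence now gives the second assertion of \eqref{asym}. The contribution of these $t$ to $z\wG(z)$ is
$$1-m+\int_{|t|\le|z|/2}\frac t{z-t}\,\ud\mu(t).$$
If $q<2$, the last integral is at most $2|z|^{-1}\int_0^{|z|}\mu(\{|t|>u\})\,\ud u=o(|z|^{-q/2})$ in modulus. If $q=2$, its product with $z$ tends to $\int t\,\ud\mu=0$ by dominated convergence. This proves \eqref{asym}.

It follows that $1/\wG(z)-z$ is $o(|z|^{1-q/2})$ and that its differential tends to $0$. For $N$ large, the map
$$\Psi(z)=z+\chi(|z|^2/N^2)\big(1/\wG(z)-z\big)$$
is therefore well defined and $C^1$ on $\C$, and $\Psi-\mathrm{id}$ is $\frac12$-Lipschitz. So $\Psi$ is a $C^1$ diffeomorphism of $\C$. It commutes with conjugation, and it equals the identity near $0$ and $1/\wG$ near infinity. Let $H$ be its restriction to $\R$, and let $Y=\Psi(Z)$.

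{\it Step 3: the integral formula.} The function $h(\xi)=\Psi^{-1}(\xi)/\xi-1$ is $C^1$ on $\C$, vanishes near $0$, and tends to $0$ at infinity. Consider the complex measure
$$\ud\lambda(\xi)=\frac{\db h(\xi)}{\pi\xi}\,\ud^2\xi=\frac{\db(\Psi^{-1})(\xi)}{\pi\xi^2}\,\ud^2\xi.$$
If $J$ is the Jacobian of $\Psi$, then $\db(\Psi^{-1})\circ\Psi=-\db\Psi/J$. Hence $\lambda$ is the image under $\Psi$ of the measure $-\pi^{-1}\Psi^{-2}\db\Psi\,\ud^2z$. Near infinity,
$$-\Psi^{-2}\,\db\Psi=\db(1/\Psi)=\db\wG.$$
So $\lambda$ is the sum of the law of $Y$ and of a finite complex measure $\lambda_0$ with compact support. The Cauchy--Pompeiu formula on large discs gives
\begin{equation}\label{CP}
h(\zeta)=\int\frac{\xi}{\zeta-\xi}\,\ud\lambda(\xi).
\end{equation}

Take $\zeta=1/w$, where $w=-iy$ and $y$ is small. The point $z=\Psi^{-1}(\zeta)$ is $(1+o(1))\,i/y$, so $G_\mu(z)=\wG(z)=w$. By the injectivity of $G_\mu(1/\cdot)$ on $\Delta_{1,\beta}$, we get $z=1/L_\mu(w)$, that is, $h(1/w)=wR_\mu(w)$. Thus \eqref{CP} reads
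$$R_\mu(w)=A(w)+\E\,\frac Y{1-wY},\qquad A(w)=\int\frac\xi{1-w\xi}\,\ud\lambda_0(\xi).$$
The function $A$ is analytic near $0$. It is real on the real axis, by the symmetry of the construction under conjugation.

{\it Step 4: the displacement.} We have $|Y-H(X)|\le\frac32r(X)$ and $\frac12|X|\le|H(X)|\le\frac32|X|$. So we can write $Y=H(X)e^\eta$, where $\eta=0$ if $|X|\le1$, and otherwise
$$|\eta|\le\tfrac37|X|^{-q/6}\bar\mu(X)^{1/3}\le|H(X)|^{-q/6}\bar\mu(X)^{1/3}.$$
The law $\nu$ of $H(X)$ satisfies $(T_q)$, and $\bar\nu(H(t))=\bar\mu(t)$. The law $\rho$ of $(H(X),\eta)$ therefore has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Theorem \ref{rep} with $q=0$, and the variables $X,Y$ of its proof. Note that $|Y|\le C|X|$, that $\Re Y^2\ge0$, and that $Y/X\to1$ uniformly as $|X|\to\infty$.

(a) Apply Lemma \ref{contour} to $f(w)=(\eps+w)^{-p}$. Since $|\eps+w|\ge|w|$ when $\Re w\ge0$, we get, for each large $b$,
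$$I_p(\eps)=\E\big[(\eps+1/Y)^{-p}\,;\ H(X)>b\big]+O(1),$$
with an error that depends on $b$ but is bounded in $\eps$. For $X>0$,
$$\Big|\frac{\eps+1/Y}{\eps+1/X}-1\Big|\le\Big|\frac XY-1\Big|.$$
Let $S(\eps)=\E[(\eps+1/X)^{-p};X>0]$. Given $\kappa>0$, a large choice of $b$ thus yields
$$|I_p(\eps)-S(\eps)|\le\kappa S(\eps)+C_\kappa\qquad\text{for all }\eps>0.$$
As $S(\eps)$ increases to $\int_0^\infty t^p\ud\mu$ when $\eps\downarrow0$, this proves (a).

(b) The representation gives
$$\Im R_\mu(-iy)=\Im A(-iy)-y\,\E\frac{Y^2}{1+y^2Y^2}.$$
Let $n\ge0$ be an even integer with $\E X^n<\infty$. Expanding the fraction, we obtain
\begin{equation}\label{rem}
\Im R_\mu(-iy)=Q(y)-(-1)^{n/2}y^{n+1}W(y)+O(y^{n+1}),\qquad W(y)=\E\frac{Y^{n+2}}{1+y^2Y^2}.
\end{equation}
Here $Q$ is a real odd polynomial of degree less than $n$, and $Q=0$ if $n=0$. Put
$$V(y)=\E\frac{X^{n+2}}{1+y^2X^2}.$$
The ratio of the integrands of $W$ and $V$ tends to $1$ as $|X|\to\infty$, uniformly in $y$. So for every $\kappa>0$ we have $|W-V|\le\kappa V+C_\kappa$. Also $y^2V(y)\to0$ as $y\to0$. Finally, when $P$ runs over the real polynomials, $\Im P(-iy)$ runs over the real odd polynomials in $y$.

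Suppose that $\E|X|^p<\infty$. Choose $n$ even with $n<p\le n+2$, and $P$ with $\Im P(-iy)=Q(y)$. Then $\Im(R_\mu-P)(-iy)=O(y^{n+1}(1+V(y)))$. If $p=n+2$, then $V$ is bounded and we are done. If $p<n+2$, we conclude from
$$\int_0^\infty y^{n+1-p}V(y)\,\ud y=C\,\E|X|^p<\infty.$$

Suppose now that $\E|X|^p=\infty$. Let $n<p$ be the largest even integer with $\E X^n<\infty$. Then $V(y)\to\infty$, and for any real polynomial $P$, \eqref{rem} gives
$$\Im(R_\mu-P)(-iy)=Q_1(y)\pm(1+o(1))\,y^{n+1}V(y),$$
with $Q_1$ odd of degree less than $n$. If $Q_1\neq0$, it dominates the second term, which is $o(y^{n-1})$. In all cases,
$$|\Im(R_\mu-P)(-iy)|\ge c\,y^{n+1}V(y)$$
on some interval $(0,y_0)$. If $p$ is even, then $n+1\le p-1$, so this is not $O(y^{p-1})$. For any $p$, keeping only $1/|X|\le y\le2/|X|$ in the integral, we get
$$\int_0^{y_0}y^{n+1-p}V(y)\,\ud y\ge c\,\E\big[|X|^p;|X|>2/y_0\big]=\infty.$$

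(c) Each side of the equivalence implies $\E X^{p-1}<\infty$. For the expansion and $p\ge3$, this follows from (b). So we assume it, and write
$$G_\mu(1/z)=\sum_{j=0}^{p-1}\E[X^j]\,z^{j+1}+z^{p+1}g(z),\qquad g(z)=\E\frac{X^p}{1-zX}.$$
By dominated convergence, $zg(z)\to0$ in the cones. In view of \eqref{RG}, $R_\mu$ has a real expansion of order $p-1$ if and only if $g$ has a real non-tangential limit at $0$. Put
$$B(x)=x^{-1}\E\big[X^{p+1};|X|\le x\big]+x\,\E\big[X^{p-1};|X|>x\big].$$
In each cone, $|1-zX|\ge c\max(1,|zX|)$. Hence, with $x=1/|z|$,
\begin{equation}\label{trunc}
\big|g(z)-\E[X^p;|X|\le x]\big|\le C\,B(x).
\end{equation}
Since $p+1$ is even, we also have
$$|\Im g(-i/x)|\ge\tfrac12B(x)\ge\tfrac12x^p\mu(\{|t|>x\}).$$
If $g$ has a real limit, then $B(x)\to0$, and both conditions of (c) follow.

Conversely, assume these conditions, and let $m(u)=\mu(\{|t|>u\})=o(u^{-p})$. Integration by parts gives
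$$B(x)\le\frac{p+1}x\int_0^xu^pm(u)\,\ud u+x^pm(x)+(p-1)\,x\int_x^\infty u^{p-2}m(u)\,\ud u,$$
the last term being absent if $p=1$. So $B(x)\to0$, and $g$ has a real limit by \eqref{trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
By Theorem \ref{rep} and Proposition \ref{inv}, $\tau_q\approx_q\bar\mu\circ H^{-1}$. It remains to note that $H^{-1}(x)=x+o(x^{1-q/2})$.
\end{proof}

Theorem \ref{tail} reaches weights other than powers. The function $\tau_q$ is upper semicontinuous, because $T_v(x)$ is continuous in $(v,x)$, so it can be integrated.

\begin{cor}\label{weights}
Let $\mu$ be $q$-admissible. Let $g$ be positive, continuous and nondecreasing on $[0,\infty)$, with $g(t+t^{1-q/2})=O(g(t))$ as $t\to\infty$. Then $\int_0^\infty g\,\ud\mu$ is finite if and only if $\int^\infty\tau_q\,\ud g$ is finite. Moreover, the support of any probability measure is bounded above if and only if $\tau_0(x)=0$ for all large $x$.
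\end{cor}

\begin{proof}
Let $\psi_\pm$ be the inverse of $x\mapsto x\pm\frac12x^{1-q/2}$ near infinity. By Fubini's theorem, $\int^\infty\bar\mu(x\pm\frac12x^{1-q/2})\,\ud g(x)$ is finite if and only if $\int^\infty g\circ\psi_\pm\,\ud\mu$ is finite. The hypothesis on $g$ makes $g\circ\psi_\pm$ comparable to $g$. Both assertions now follow from Theorem \ref{tail}.
\end{proof}

For $q=0$ this covers all doubling weights and all measures. For $q=2$ it covers weights such as $e^{ct}$, for centered measures satisfying $(T_2)$. For weights of faster growth, Theorem \ref{tail} decides integrability only up to the displacement allowed in $\approx_q$.

\section{Tails of free convolutions and of $\boxplus$-infinitely divisible distributions}\label{s2}

For every probability measure $\mu$ and every real $c\ge1$, there is a probability measure $\mu^{\boxplus c}$ with $R$-transform $cR_\mu$ (\cite{BB}). By \cite[Theorem 5.10]{BV}, the $\boxplus$-infinitely divisible distributions are the measures $\nu_\boxplus^{\gamma,\sigma}$ with $R$-transform
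$$R(w)=\gamma+\int\frac{w+t}{1-tw}\,\ud\sigma(t),$$
where $\gamma$ is real and $\sigma$ is a finite positive measure. As in \cite{BG}, we call $\sigma$ the L\'evy measure. The other usual normalization, $(1+t^{-2})\,\ud\sigma(t)$, has equivalent tails.

Comparisons of the tails of $|t|$, for convolution powers and for infinitely divisible distributions, are due to Kitagawa \cite{Kit}. For these two classes, the case $q=0$ below should be regarded as a one-sided counterpart of those results. We need a lemma.

\begin{lem}\label{unique}
Suppose that $R_\mu$ is $q$-represented by $\nu$. Then $\mu$ satisfies $(T_q)$. If $q<2$, or if $q=2$ and $\mu$ has mean zero, then $\bar\mu\approx_q\bar\nu$.
\end{lem}

\begin{proof}
A $q$-representation is also a $0$-representation. So Theorem \ref{tail} and Proposition \ref{inv} give $\bar\mu\approx_0\bar\nu$. The same holds for the reflections of $\mu$ and $\nu$, since the latter represents $-R_\mu(-w)$. Hence $\mu$ satisfies $(T_q)$. Under the additional hypothesis, $\mu$ is $q$-admissible, and the same two results give $\tau_q\approx_q\bar\mu$ and $\tau_q\approx_q\bar\nu$.
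\end{proof}

\begin{propo}\label{appl}
Let $q\in[0,2]$.

$1^\circ$) If $\mu_1,\ldots,\mu_n$ are $q$-admissible, $c_1,\ldots,c_n\ge1$, and $\mu=\mu_1^{\boxplus c_1}\boxplus\cdots\boxplus\mu_n^{\boxplus c_n}$, then
$$\bar\mu\approx_qc_1\bar\mu_1+\cdots+c_n\bar\mu_n.$$

$2^\circ$) Let $\mu=\nu_\boxplus^{\gamma,\sigma}$, where $\sigma$ satisfies $(T_q)$. If $q=2$, suppose that $\mu$ has mean zero. Then $\bar\mu\approx_q\bar\sigma$.

For $q=0$, both statements hold with no hypothesis on the tails.
\end{propo}

\begin{proof}
$1^\circ$) By Theorem \ref{rep}, $R_{\mu_j}$ is $q$-represented by a measure $\nu_j$ with $\bar\nu_j\approx_q\bar\mu_j$. Let $\nu=\sum c_j\nu_j$. Since $\bar\nu_j\le\bar\nu$, adding the formulas \eqref{eqrep} shows that $R_\mu$ is $q$-represented by $\nu$. If $q=2$, then $\mu$ has a mean by the first assertion of Lemma \ref{unique}. This mean is zero, because the mean is the limit of the $R$-transform at $0$ (\cite{BG}). Lemma \ref{unique} now applies.

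$2^\circ$) For $t\ne0$,
$$\frac{w+t}{1-tw}=(1+t^{-2})\frac t{1-tw}-\frac1t.$$
So $R_\mu$ is $q$-represented, with $\eta=0$, by $\ud\nu=(1+t^{-2})1_{|t|>1}\,\ud\sigma$. We conclude by Lemma \ref{unique}.
\end{proof}

Following \cite{HM}, a measure $\mu$ on $[0,\infty)$ with unbounded support is called {\it free subexponential} if $\mu^{\boxplus n}((x,\infty))\sim n\,\mu((x,\infty))$ for every $n$. It is proved there that regularly varying tails have this property.

\begin{cor}
(i) For every real $p>0$ and all $\mu_1,\mu_2$, the integral $\int_0^\infty t^p\,\ud(\mu_1\boxplus\mu_2)$ is finite if and only if $\int_0^\infty t^p\,\ud\mu_1$ and $\int_0^\infty t^p\,\ud\mu_2$ are both finite. Likewise, $\int_0^\infty t^p\,\ud\nu_\boxplus^{\gamma,\sigma}$ is finite if and only if $\int_0^\infty t^p\,\ud\sigma$ is finite.

(ii) Let $\mu$ be a probability measure on $[0,\infty)$ with unbounded support, such that $\bar\mu(x+1)\sim\bar\mu(x)$ and $x^2\bar\mu(x)\to0$. Then $\mu$ is free subexponential.
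\end{cor}

\begin{proof}
For (i), integrate the relations of Proposition \ref{appl}, with $q=0$, against $x^{p-1}\ud x$. For (ii), center $\mu$ and use $1^\circ$) with $q=2$. By hypothesis, bounded shifts of the argument change $\bar\mu$ only by a factor $1+o(1)$.
\end{proof}

Part (i) and its reflection contain the statement called P, which was left open at the end of \cite[Section 2]{BG}. Part (ii) applies to every long-tailed distribution with finite variance, for instance to the lognormal distribution.

We close this section by showing that the scale in Proposition \ref{appl} is optimal.

\begin{propo}
For $0<q\le2$, part $2^\circ$) of Proposition \ref{appl} becomes false if $(T_q)$ is weakened to $\sigma(\{|t|\ge x\})=O(x^{-q})$.
\end{propo}

\begin{proof}
Let $x_k=2^{k^2}$ and $\Pi=\sum_{k\ge1}x_k^{-q}\delta_{x_k}$. Define $\sigma$ by $(1+t^{-2})\,\ud\sigma=\ud\Pi$, and let $\mu=\nu_\boxplus^{\gamma,\sigma}$ with any $\gamma$. We argue in the manner of \cite{Bia}. By analytic continuation, $F=1/G_\mu$ satisfies on the whole upper half-plane
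$$z=F(z)+\gamma'+\int\frac{tF(z)}{F(z)-t}\,\ud\Pi(t),$$
with $\gamma'$ real. Put $K(\zeta)=\int t^2|\zeta-t|^{-2}\ud\Pi(t)$. Taking imaginary parts, we get
$$\Im z=\big(1-K(F(z))\big)\Im F(z),$$
so $K\circ F<1$. The Cauchy--Schwarz inequality then gives $|z-i|\le2|F(z)-F(i)|$. Hence $|F(z)|\ge|z|/3$ for large $z$.

Splitting the integral at $|\zeta|/2$ and $2|\zeta|$, we find
$$K(\zeta)\le o(1)+C|\zeta|^{2-q}(\Im\zeta)^{-2}\qquad(|\zeta|\to\infty).$$
So for large $z$, either $K(F(z))\le1/2$ and $\Im F(z)\le2\Im z$, or $\Im F(z)\le C|F(z)|^{1-q/2}$. Take $z=x_k+ih$, with $h=\eps x_k^{1-q/2}$ and $\eps<1$. In both cases,
$$\mu([x_k-h,x_k+h])\le2h\,|\Im G_\mu(z)|=2h\,\frac{\Im F(z)}{|F(z)|^2}\le C\eps\,x_k^{-q},$$
with $C$ independent of $\eps$. But $\bar\mu\approx_q\bar\sigma$ would force this mass to be at least $(1-o(1))x_k^{-q}$, for every fixed $\eps$.
\end{proof}

\section*{Appendix: integrals along the imaginary axis}

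Throughout the appendix, $R$ is an $R$-transform which is $q$-represented by $\nu$, and $A,\rho$ are as in \eqref{eqrep}.

\begin{lemA}\label{contour}
Let $f$ be analytic on $\C\setminus(-\infty,0]$ and real on $(0,\infty)$. Suppose that $f(w)=f(0)+O(|w|)$ as $w\to0$ with $\Re w\ge0$, for some real number $f(0)$. Then the integral $\langle R,f\rangle$ converges absolutely, and for every large $b$,
$$\Big|\langle R,f\rangle-\int_{t>b}f(t^{-1}e^{-\eta})\,\ud\rho(t,\eta)\Big|\le C_b\,\|f\|_b.$$
Here $\|f\|_b=\sup\{|f(w)|\,;\ \Re w\ge0,\ 1/(4b)\le|w|\le\delta\}$. Neither $C_b$ nor the threshold on $b$ depends on $f$.
\end{lemA}

\begin{proof}
Choose $\delta_1\le\delta$ such that $A$ is analytic near $\{|w|\le\delta_1\}$ and \eqref{eqrep} holds for $w=\pm iy$, $0<y\le\delta_1$. Let $b\ge4/\delta_1$. The range $\delta_1\le y\le\delta$ contributes $O(\|f\|_b)$ to $\langle R,f\rangle$. The rest is
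$$\frac1{2\pi}\int_0^{\delta_1}\big[(Rf)(iy)+(Rf)(-iy)\big]\,\ud y.$$

Write $\xi=te^\eta$ and $e_\xi(w)=\xi/(1-w\xi)$. Since $|\Im\eta|\le1/2$,
$$|e_\xi(\pm iy)|\le C\min(|\xi|,1/y),\qquad|e_\xi(iy)+e_\xi(-iy)|\le\frac{C|\xi|}{1+y^2|\xi|^2}.$$
Together with $f(\pm iy)=f(0)+O(y)$, this shows that the integral of $|(e_\xi f)(iy)+(e_\xi f)(-iy)|$ over $(0,\delta_1)$ is bounded uniformly in $\xi$. This proves absolute convergence and justifies Fubini's theorem. With $A_b=A+\int_{|t|\le b}e_\xi\,\ud\rho$, the quantity to be estimated becomes
$$\frac1{2\pi i}\int_{-i\delta_1}^{i\delta_1}A_bf\,\ud w+\int_{|t|>b}\Big(\frac1{2\pi i}\int_{-i\delta_1}^{i\delta_1}e_\xi f\,\ud w\Big)\ud\rho.$$

The function $A_b$ is analytic for $|w|<1/(2b)$ and bounded on the segment of integration. In the first term, replace the part $|w|\le1/(4b)$ of the segment by the right half-circle of radius $1/(4b)$. This shows that the term is $O(\|f\|_b)$.

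In the second term, $|1/\xi|\le\delta_1/2$, and $1/\xi$ lies in the right half-plane exactly when $t>0$. Replace the segment by the right half-circle of radius $\delta_1$, on which $|e_\xi|\le2/\delta_1$. By the residue theorem, the inner integral is $f(1/\xi)1_{t>0}+O(\|f\|_b)$, uniformly in $\xi$.
\end{proof}

The functions $f_{x,v}$ of \eqref{defT} satisfy the hypotheses of the lemma, with $f_{x,v}(0)=1$. This follows from the bound
\begin{equation}\label{gauss}
|\Phi(-a+ia')|\le e^{a'^2/2}\,\Phi(-a)\le e^{(a'^2-a^2)/2}\qquad(a\ge0,\ a'\in\R),
\end{equation}
which is obtained by integrating $\Phi'$ along a horizontal half-line.

\begin{propoA}\label{inv}
The function $\tau_q$ built from $R$ satisfies $\tau_q\approx_q\bar\nu$.
\end{propoA}

\begin{proof}
Fix $\eps\in(0,1/4)$. For $x\ge1$ and $v\in(0,1]$, let $s=(x^q/v)^{1/4}\ge1$ as in \eqref{defT}, and put
$$d=\eps x^{-q/2},\qquad u=u(t)=s\log(t/x),\qquad M_v=\int_{t>0}\Phi(u(t))\,\ud\nu(t).$$
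We compare $M_v$ first with $\bar\nu$, and then with $T_v=T_v(x)$. The thresholds on $x$ below never depend on $v$.

{\it Step 1.} For large $x$ and all $v\in(0,1]$,
\begin{equation}\label{M}
\Phi(sd)\,\bar\nu(xe^d)\le M_v\le\bar\nu(xe^{-d})+\eps v.
\end{equation}
The first inequality is clear. For the second, we use $\Phi(-a)\le3a^{-4}$ for $a>0$. The contribution of $t<xe^{-d}$ to $M_v$ is then at most
$$3v\Big(x^{-q}\int_{0<t<x/e}\frac{\ud\nu(t)}{\log^4(x/t)}+\eps^{-4}x^q\,\bar\nu(x/e)\Big).$$
The bracket tends to $0$, by dominated convergence and $(T_q)$.

{\it Step 2.} For large $x$ and all $v\in(0,1]$,
\begin{equation}\label{key}
\big(M_{v'}\le2v'\ \text{ for all }v'\in[v,1]\big)\quad\Longrightarrow\quad|T_v-M_v|\le\eps v.
\end{equation}
Assume the hypothesis of \eqref{key}. In this step, $C$ depends only on the total mass of $\nu$. For every real $k\ge1$,
\begin{equation}\label{mass}
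\nu(\{t>0\,;\ u(t)\ge-k\})\le Ck^4v.
\end{equation}
Indeed, this is trivial if $v'=k^4v>1$. Otherwise, replacing $v$ by $v'$ divides $s$ by $k$, so the left side is at most $M_{v'}/\Phi(-1)$.

Write $u_-=\max(-u,0)$. Taking $k=1+u_-$ in \eqref{mass} gives $\bar\nu(t)\le C(1+u_-)^4v$. If $t\ge\max(1,x/e)$, then \eqref{eta} yields
$$s|\eta|\le(x/t)^{q/4}\big(\bar\nu(t)/v\big)^{1/4}\big(t^q\bar\nu(t)\big)^{1/12}\le C(1+u_-)\big(t^q\bar\nu(t)\big)^{1/12}.$$
If $1\le t<x/e$, then $s\le u_-$, so $s|\eta|\le u_-\,\bar\nu(t)^{1/3}$. Hence, given $\kappa\in(0,1/4]$, condition $(T_q)$ provides a large $b$, independent of $x$ and $v$, such that
$$s|\eta|\le\kappa(1+u_-)\qquad\text{for }t>b.$$

Let $|h|\le(1+u_-)/4$. If $u\ge0$, then $\Re(u+h)^2\ge-1$. If $u<0$, then
$$\Re(u+h)^2\ge u^2-2|u||h|-|h|^2\ge\tfrac7{16}u^2-|u|-1.$$
Since $|\Phi'(z)|\le e^{-\Re(z^2)/2}$, we deduce that
$$|\Phi(u+s\eta)-\Phi(u)|\le C\kappa\,e^{-u_-^2/6}\qquad\text{for }t>b.$$
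By \eqref{mass}, the $\rho$-integral of the right side over $t>b$ is at most
$$C\kappa\sum_{k\ge1}e^{-(k-1)^2/6}k^4v\le C\kappa v.$$
We fix $\kappa$ so that this is at most $\eps v/2$. This also fixes $b$.

Now $f_{x,v}(t^{-1}e^{-\eta})=\Phi(u+s\eta)$. By Lemma \ref{contour}, it remains to bound $\|f_{x,v}\|_b$ and the contribution of $t\le b$ to $M_v$. By \eqref{gauss}, both are $O(e^{-Ls^2})$, where
$$L=\tfrac12\big(\log^2(x/4b)-\pi^2/4\big)\to\infty.$$
As $e^{-Ls^2}\le2L^{-2}s^{-4}\le2L^{-2}v$, their total effect is at most $\eps v/2$ for large $x$. This proves \eqref{key}.

{\it Step 3.} Let $x$ be large. If $v>\bar\nu(xe^{-d})/(1-2\eps)$, then \eqref{M} gives $M_{v'}<(1-\eps)v'$ for all $v'\in[v,1]$. So $T_v<v$ by \eqref{key}. Therefore
$$\tau_q(x)\le\bar\nu(xe^{-d})/(1-2\eps).$$

For the lower bound, let $v_0=\bar\nu(xe^d)/(1+2\eps)$, which we may suppose positive. At $v=v_0$, the number $sd=\eps(x^qv_0)^{-1/4}$ is large, by $(T_q)$. So \eqref{M} gives $M_{v_0}\ge(1+\eps)v_0$, and it also gives $M_1<1$. Let $v$ be the largest element of $[v_0,1]$ with $M_v\ge(1+\eps)v$. By continuity, $M_v=(1+\eps)v$, and $M_{v'}\le(1+\eps)v'$ on $[v,1]$. By \eqref{key}, $T_v\ge v$. Therefore
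$$\tau_q(x)\ge\bar\nu(xe^d)/(1+2\eps).$$
Finally, $xe^{-d}\ge x-\eps x^{1-q/2}$ and $xe^d\le x+2\eps x^{1-q/2}$. Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vB} B. von Bahr, {\it On the convergence of moments in the central limit theorem}, Ann. Math. Statist. 36 (1965), 808--818.

\bibitem{BB} S. T. Belinschi, H. Bercovici, {\it Atoms and regularity for measures in a partially defined free convolution semigroup}, Math. Z. 248 (2004), 665--674.

\bibitem{BG} F. Benaych-Georges, {\it Taylor expansions of $R$-transforms, application to supports and moments}, Indiana Univ. Math. J. 55 (2006), 465--481; arXiv:math/0410459.

\bibitem{BP} H. Bercovici, V. Pata, {\it Stable laws and domains of attraction in free probability theory}, with an appendix by P. Biane, Ann. of Math. 149 (1999), 1023--1060.

\bibitem{BV} H. Bercovici, D. Voiculescu, {\it Free convolution of measures with unbounded support}, Indiana Univ. Math. J. 42 (1993), 733--773.

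\bibitem{Bia} P. Biane, {\it On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997), 705--718.

\bibitem{CCH} A. Chakrabarty, S. Chakraborty, R. S. Hazra, {\it Regular variation and free regular infinitely divisible laws}, arXiv:1804.07119.

\bibitem{Dyn} E. M. Dyn'kin, {\it The pseudoanalytic extension}, J. Anal. Math. 60 (1993), 45--70.

\bibitem{HM} R. S. Hazra, K. Maulik, {\it Free subexponentiality}, Ann. Probab. 41 (2013), 961--988.

\bibitem{Kit} Y. Kitagawa, {\it Integrability of freely infinitely divisible distributions and L\'evy measures}, arXiv:2608.12188 (2026).

\bibitem{Pin} I. Pinelis, {\it Positive-part moments via the Fourier--Laplace transform}, J. Theoret. Probab. 24 (2011), 409--421.

\bibitem{Pit} E. J. G. Pitman, {\it On the derivatives of a characteristic function at the origin}, Ann. Math. Statist. 27 (1956), 1156--1160.

\bibitem{Zho} P. Zhong, {\it Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra}, arXiv:2108.09844.

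\bibitem{Zyg} A. Zygmund, {\it A remark on characteristic functions}, Ann. Math. Statist. 18 (1947), 272--276.

\end{thebibliography}

\end{document}
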